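\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cD}{{\mathcal D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\bigskip\noindent{\bf {\em Proof.}} }

\begin{document}

\title[Lines of Normal Matrices]{Lines of Normal Matrices: \\
Local Extrema on Unitary Orbits and Real $C$-Numerical Ranges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B$ be normal matrices. We prove that every local extremum of $\|A-UBU^*\|_2$ on the unitary group is the cost of a matching of the eigenvalues, which extends the Hoffman--Wielandt theorem from global to local extrema. We also prove that the $C$-numerical range of two complex diagonal matrices, of any order, is unchanged when the unitary group is replaced by the real orthogonal group.
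\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec0}

For normal $n\times n$ matrices $A,B$, Hoffman and Wielandt \cite{HW} showed that the smallest and the largest value of $\|A-UBU^*\|_2$ come from matchings of the eigenvalues. Equivalently, they found the convex hull of the set $W$ of values of $\tr(A^*UBU^*)$, a $C$-numerical range (see the survey \cite{Li}). For Hermitian matrices the local picture is also known, since critical pairs commute (see \cite{Bro}). For normal matrices they need not commute. The set $W$ is star-shaped \cite{Ts}, but already for $n=3$ it can be non-convex, with curved boundary (\cite{We}, \cite{AP}).

We answer two questions about what lies inside the convex hull. The first is to describe the local extrema, at which gradient methods such as that of \cite{Gl} may stop. We show that at a local extremum the pair splits into blocks whose two spectra lie on perpendicular lines. Hence the value always comes from a matching, and the boundary of $W$ has no strictly convex arc. The second is whether real orthogonal matrices produce all of $W$ when $A$ and $B$ are diagonal. For $n=3$ this follows from Nakazato's description of the boundary of the set of unistochastic matrices \cite{Na}, and when one spectrum is collinear it follows from convexity theorems going back to Brickman \cite{Bri}. We show that it is always true. Outside the collinear case we know of no earlier answer to either question for $n\ge4$.

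Both proofs start from the fact that a critical pair gives a whole real line of normal matrices. The parameter on this line plays the role of the spectral parameter in Manakov's treatment of the rigid body \cite{Ma}. The motion of an eigenvector along the line is an isotropic vector for the Hessian, and this answers the first question. The motion of the eigenvalues is a real algebraic space curve, and a real symmetric determinantal representation of this curve answers the second. Such representations are due to Helton and Vinnikov \cite{HV} for plane curves and to Shamovich and Vinnikov \cite{SV} in higher codimension. We obtain the form we need by the method of Hanselka \cite{Ha}.

Section~1 contains notation and standard facts. Local extrema are treated in section~2 and the orthogonal group in section~3. Section~4 gives consequences, among them a recursive description of the diagonals of a normal matrix, and an example showing the limits of the first theorem.

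\section{Preliminaries}
\label{sec1}

\subsection{Notations.}
\label{sec1.1} Scalar products are linear in the first variable. For matrices we put $\langle K,L\rangle=\tr(KL^*)$, $\|K\|_2^2=\langle K,K\rangle$, $\re K=(K+K^*)/2$ and $\im K=(K-K^*)/2i$. If $a\in\C^n$, then $D_a$ is the corresponding diagonal matrix. For $a,b\in\C^n$ let
\[
W(a,b)=\{\tr(D_a^*UD_bU^*): U\in U(n)\}=\Big\{\sum_{i,j}\bar a_ib_j|u_{ij}|^2: U\in U(n)\Big\},
\]
and let $W_{\R}(a,b)$ be the subset obtained from $U\in O(n)$. Permutation matrices give the points $w_\sigma=\sum_i\bar a_ib_{\sigma(i)}$.

A complex matrix is {\em symmetric} if it equals its transpose. If $N$ is normal and symmetric, then $\re N$ and $\im N$ are commuting real symmetric matrices, so $N$ is diagonalized by a real orthogonal matrix.

\subsection{Normal Lines.}
\label{sec1.2} A {\em normal line} is a family $N(t)=N_0+tN_1$ which is normal for every $t\in\R$. Then $N_1$ is normal too. We write $X(t)=\re N(t)$ and $Y(t)=\im N(t)$.

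There are an orthonormal basis $\psi_1(t),\dots,\psi_n(t)$ and functions $z_k(t)=x_k(t)+iy_k(t)$, all real analytic on $\R$, with $N\psi_k=z_k\psi_k$. Indeed, choose $t_0$ at which the number of distinct eigenvalues of $N$ is largest, and $s\in\R$ so that $X(t_0)+sY(t_0)$ has as many. Near $t_0$ the matrices $X+sY$ and $N$ have the same eigenspaces. By Rellich's theorem (\cite{Ka}, Ch.~II, \S6) the Hermitian family $X+sY$ has an orthonormal eigenbasis which is analytic on $\R$. It satisfies $N\psi_k=\langle N\psi_k,\psi_k\rangle\psi_k$ near $t_0$, hence everywhere.

The analytic functions $z_k$ are determined up to order by the polynomial $\det(u-N(t))$. As $t\to+\infty$ the numbers $z_k(t)/t$ tend to the eigenvalues of $N_1$. Differentiating $N\psi_k=z_k\psi_k$ and using $N^*\psi_l=\bar z_l\psi_l$ we get
\begin{equation}
\label{eq1}
\langle N_1\psi_k,\psi_l\rangle=z_k'\delta_{kl}+(z_k-z_l)\langle\psi_k',\psi_l\rangle .
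\end{equation}
In particular
\begin{equation}
\label{eq2}
\tr(N_0^*N_1)=\sum_k\overline{z_k(0)}\,z_k'(0).
\end{equation}

\subsection{Pinchings.}
\label{sec1.3} Let $P_{ij}$ interchange two coordinates of $\C^n$ and let $E$ be the orthogonal projection onto the constant vectors. A {\em pinching} is a map $s1+(1-s)P_{ij}$ with $0\le s\le1$. A closed subset of $\C^n$ which is stable under pinchings contains, with each $v$, the segment $[Ev,v]$. This follows from the Lie product formula, because $\exp(-r(1-P_{ij}))$ is a pinching for $r\ge0$ and $\sum_{i<j}(1-P_{ij})=n(1-E)$.

\subsection{Function Fields.}
\label{sec1.4} Let $L$ be an extension of $\R(t)$ of degree $d$ and let $\cO$ be the integral closure of $\R[t]$ in $L$. We use the following facts (\cite{Se}, Ch.~I and III). The ring $\cO$ is a Dedekind domain and its fractional ideals are free $\R[t]$-modules of rank $d$. The dual of a fractional ideal $I$ for the form $\Tr_{L/\R(t)}(vw)$ is $I^{-1}{\mathfrak d}^{-1}$, where the different ${\mathfrak d}$ is a product of ramified primes. We also use that the ideal class group of a smooth irreducible complex affine curve is divisible, being a quotient of the Jacobian of its completion.

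\section{Local extrema on the unitary orbit of a normal matrix}
\label{sec2}

\subsection{}
\label{sec2.1} In this section $A=A_1+iA_2$ and $B=B_1+iB_2$ are normal, with $A_j,B_j$ Hermitian, and $a,b\in\C^n$ are their lists of eigenvalues.

\head{Definition 2.1.} A pair of normal matrices is {\em perpendicular} if there are two perpendicular lines in $\C$, one containing the spectrum of the first matrix and the other that of the second.

\bigskip
A pair of scalars is perpendicular, so a commuting pair is a direct sum of perpendicular pairs. Here is the first main result.

\head{Theorem 2.1.} {\em Assume $U$ is a local minimum or a local maximum of $\|A-UBU^*\|_2$ on $U(n)$. Then $(A,UBU^*)$ is an orthogonal direct sum of perpendicular pairs, and there is a permutation $\sigma$ such that
\[
\|A-UBU^*\|_2^2=\sum_i|a_i-b_{\sigma(i)}|^2 .
\]
}

We will work with
\[
f(U)=\re\tr(A^*UBU^*)=\tr(A_1UB_1U^*)+\tr(A_2UB_2U^*),
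\]
so that $\|A-UBU^*\|_2^2=\|A\|_2^2+\|B\|_2^2-2f(U)$. After replacing $B$ by $\pm UBU^*$, it suffices to treat a local maximum of $f$ at $1$.

\subsection{}
\label{sec2.2} We begin with the first two derivatives of $f$. Let ${\mathfrak u}(n)$ be the real Euclidean space of skew-Hermitian matrices. Put $N(t)=A-itB$, so that
\[
X(t)=A_1+tB_2,\qquad Y(t)=A_2-tB_1 .
\]

\head{Lemma 2.1.} {\em The identity is a critical point of $f$ if and only if $N(t)$ is a normal line. In this case
\[
\cQ K=[A_1,[B_1,K]]+[A_2,[B_2,K]]
\]
defines a self-adjoint operator on ${\mathfrak u}(n)$, and the second derivative of $f(e^{sK})$ at $s=0$ is $-\langle\cQ K,K\rangle$. Moreover, for every $t$ and every matrix $K$,
\begin{equation}
\label{eq3}
\cQ K=[Y(t),[X',K]]-[X(t),[Y',K]].
\end{equation}
}

\pf Let $C=[A_1,B_1]+[A_2,B_2]$, which is skew-Hermitian. The derivative of $f(e^{sK})$ at $0$ is $-\tr(KC)$, while $[X(t),Y(t)]=-tC$ because $A$ and $B$ are normal. This gives the first assertion.

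The operators $\ad A_j$ and $\ad B_j$ are self-adjoint and interchange Hermitian and skew-Hermitian matrices. So $\cQ$ preserves ${\mathfrak u}(n)$ and $\cQ-\cQ^*=\ad C=0$. The second derivative is
\[
\sum_j\tr(A_j[K,[K,B_j]])=-\sum_j\langle[B_j,K],[A_j,K]\rangle=-\langle\cQ K,K\rangle .
\]
Finally, the right-hand side of \eqref{eq3} differs from $\cQ K$ by $t[[B_2,B_1],K]=0$.\qed

\subsection{}
\label{sec2.3} The next lemma is the main point of the section. It produces isotropic vectors for the Hessian at every critical point.

\head{Lemma 2.2.} {\em Assume $N(t)$ is a normal line and let $\psi(t)$ be an analytic unit vector with $N\psi=(x+iy)\psi$, where $x,y$ are real. Fix $t$ and put
\[
K=\psi'\psi^*-\psi\psi'^*,\qquad \xi=(X'-x')\psi,\qquad \eta=(Y'-y')\psi .
\]
Then $\cQ K=2(\eta\xi^*-\xi\eta^*)$ and $\langle\cQ K,K\rangle=0$.
}

\pf Write $X_0=X-x$, $Y_0=Y-y$, $X_1=X'-x'$, $Y_1=Y'-y'$. The eigenvalue equations and their derivatives are
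\[
X_0\psi=Y_0\psi=0,\qquad X_0\psi'=-\xi,\qquad Y_0\psi'=-\eta .
\]
In particular $\xi$ and $\eta$ are orthogonal to $\psi$. Differentiating $[X,Y]=0$ we see that
\[
M:=Y_0X_1-X_0Y_1=X_1Y_0-Y_1X_0 .
\]
The second expression gives $M\psi=0$. Since $B$ is normal, it also gives
\[
M\psi'=-X_1Y_1\psi+Y_1X_1\psi=0 .
\]
For $L=\psi'\psi^*$ we have
\[
\begin{split}
[Y_0,[X_1,L]]&=Y_0X_1\psi'\psi^*+\eta\xi^*+\psi'(Y_0X_1\psi)^*,\\
[X_0,[Y_1,L]]&=X_0Y_1\psi'\psi^*+\xi\eta^*+\psi'(X_0Y_1\psi)^* .
\end{split}
\]
By \eqref{eq3} the difference is
\[
\cQ L=(M\psi')\psi^*+\eta\xi^*-\xi\eta^*+\psi'(M\psi)^*=\eta\xi^*-\xi\eta^* .
\]
As $\cQ(L^*)=(\cQ L)^*$, this gives the formula for $\cQ K$. It follows that $(\cQ K)\psi=0$ and $\psi^*(\cQ K)=0$, so $\cQ K$ is orthogonal to $K$.\qed

\subsection{}
\label{sec2.4} For the rest of section~\ref{sec2} assume that $f$ has a local maximum at $1$, and let $\psi_k,z_k$ be as in \ref{sec1.2}. To a plane
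\[
\Pi=\{(x,y,t)\in\R^3:\alpha x+\beta y=p+qt\},\qquad \alpha^2+\beta^2=1,
\]
we attach the subspace
\[
H_\Pi=\{v\in\C^n:(\alpha X(s)+\beta Y(s))v=(p+qs)v\ \text{ for all } s\in\R\}.
\]

\head{Lemma 2.3.} {\em There are planes $\Pi_1,\dots,\Pi_n$ of this form such that $\psi_k(t)\in H_{\Pi_k}$ for all $k$ and $t$, and such that $\Pi_k=\Pi_l$ whenever the functions $z_k$ and $z_l$ coincide.
}

\pf Let $F_1,\dots,F_r$ be the spectral subspaces of $N_1=X'+iY'$ for the collinear subsets of its spectrum. Every eigenspace of a matrix $\alpha X'+\beta Y'$, with $(\alpha,\beta)\in\R^2\backslash\{0\}$, is one of them.

Let $z=x+iy$ be one of the functions $z_k$ and let $S=\{k:z_k\equiv z\}$. For $c\in\C^S$ put $\psi_c=\sum_{k\in S}c_k\psi_k$. Apply Lemma~2.2 to $\psi_c$, with $\|c\|=1$. Since $\cQ$ is positive semidefinite on ${\mathfrak u}(n)$, the equality $\langle\cQ K,K\rangle=0$ forces $\cQ K=0$. Thus $\eta\xi^*=\xi\eta^*$, which means that $\xi$ and $\eta$ are linearly dependent over $\R$. Hence for each $t$ the vector $\psi_c(t)$ belongs to some $F_j$.

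The product over $j$ of the analytic functions $\operatorname{dist}(\psi_c(t),F_j)^2$ is therefore zero, so one factor vanishes identically. Thus the subspaces
\[
\{c\in\C^S:\psi_c(t)\in F_j\ \text{ for all } t\},\qquad 1\le j\le r,
\]
cover $\C^S$, and one of them must be all of $\C^S$. For this $j$ choose $\alpha,\beta,q$, with $\alpha^2+\beta^2=1$, so that $\alpha X'+\beta Y'=q$ on $F_j$. By \eqref{eq1} we have $\alpha x'+\beta y'=q$, so $\alpha x(t)+\beta y(t)=p+qt$ for some $p$. Then for $k\in S$ and all $s,t$,
\[
(\alpha X(s)+\beta Y(s))\psi_k(t)=(p+qt)\psi_k(t)+(s-t)q\psi_k(t)=(p+qs)\psi_k(t).
\]
We take the corresponding plane as $\Pi_k$ for all $k\in S$.\qed

\subsection{}
\label{sec2.5} Different planes do not interact, even at different values of the parameter.

\head{Lemma 2.4.} {\em If $\Pi_k\ne\Pi_l$, then $\langle\psi_k(t),\psi_l(s)\rangle=0$ for all $s,t\in\R$.
}

\pf Since $\psi_k(t)\in H_{\Pi_k}$, the graph $\{(x_k(t),y_k(t),t)\}$ of $z_k$ lies in $\Pi_k$, and the same holds for $l$. Let $\alpha x+\beta y=p+qt$ be the equation of $\Pi_l$. The Hermitian matrix $\alpha X(t)+\beta Y(t)-p-qt$ annihilates $\psi_l(s)$, so
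\[
(\alpha x_k(t)+\beta y_k(t)-p-qt)\langle\psi_k(t),\psi_l(s)\rangle=0 .
\]
If the scalar product is non-zero somewhere, then by analyticity the graph of $z_k$ lies in $\Pi_l$. Symmetrically the graph of $z_l$ lies in $\Pi_k$. Both graphs then lie in the line $\Pi_k\cap\Pi_l$, so $z_k\equiv z_l$. This contradicts $\Pi_k\ne\Pi_l$.\qed

\subsection{Proof of Theorem 2.1.}
\label{sec2.6} For each plane $\Pi$ occurring in Lemma~2.3, let $V_\Pi\subset H_\Pi$ be the span of all $\psi_k(t)$ with $\Pi_k=\Pi$ and $t\in\R$. These spaces are mutually orthogonal by Lemma~2.4. For any fixed $t$ the vectors $\psi_k(t)$ form a basis of $\C^n$, so those with $\Pi_k=\Pi$ already span $V_\Pi$. Thus $\C^n=\bigoplus V_\Pi$, and each $V_\Pi$ reduces every $N(t)$, hence also $A$ and $B$. On $V_\Pi$ we have
\[
\alpha A_1+\beta A_2=p,\qquad \alpha B_2-\beta B_1=q ,
\]
so the restrictions of $A$ and $B$ form a perpendicular pair.

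On $V_\Pi$ we also have
\[
\begin{split}
A_1B_1+A_2B_2&=(\alpha A_1+\beta A_2)(\alpha B_1+\beta B_2)+(\alpha A_2-\beta A_1)(\alpha B_2-\beta B_1)\\
&=p(\alpha B_1+\beta B_2)+q(\alpha A_2-\beta A_1).
\end{split}
\]
The same formula holds after conjugating $B$ by a unitary of $V_\Pi$, and the trace of the last expression does not change. Hence $f$ is constant on the group $\prod_\Pi U(V_\Pi)$. Some element of this group carries an eigenbasis of $B$ to an eigenbasis of $A$, and it provides the permutation $\sigma$.\qed

\section{The $C$-numerical range over the real orthogonal group}
\label{sec3}

\subsection{}
\label{sec3.1} The curved parts of the boundary of $W(a,b)$ come from critical points which are not local extrema. We will handle them through the eigenvalues of the corresponding normal lines.

\head{Definition 3.1.} An $n$-tuple of real analytic functions $z_k=x_k+iy_k:\R\to\C$ is an {\em admissible system} if $z_k(t)=O(|t|)$ as $|t|\to\infty$ and
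\[
\Phi(u,\alpha,\beta,t)=\prod_k(u-\alpha x_k(t)-\beta y_k(t))
\]
is a polynomial in all four variables. The system {\em ends at} $b\in\C^n$ if $z(t)/t$ tends to a rearrangement of $b$ as $t\to+\infty$.

\bigskip
The eigenvalues of a normal line form an admissible system, with $\Phi=\det(u-\alpha X-\beta Y)$. Put $w_*=\frac1n\sum_{i,j}\bar a_ib_j$. The second main result is the following.

\head{Theorem 3.1.} {\em For all $n$ and all $a,b\in\C^n$ we have
\[
W(a,b)=W_{\R}(a,b).
\]
This set is the union of the segments joining $w_*$ to the points $\sum_k\bar a_kz_k'(0)$, where $z$ runs over the admissible systems which end at $b$ and satisfy $z(0)=\omega a$ for some $\omega$ with $|\omega|=1$.
}

\subsection{}
\label{sec3.2} Let $\cM$ be the field of fractions of the ring of real-valued analytic functions on $\R$. An element of $\cM$ which is integral over $\R[t]$ is locally bounded, hence analytic. The construction in the next lemma is Hanselka's \cite{Ha}. We give the argument because we need to represent two algebraic functions at once.

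\head{Lemma 3.1.} {\em Let $L$ be an extension of $\R(t)$ of degree $d$ which has $d$ distinct $\R(t)$-embeddings $\tau_1,\dots,\tau_d$ into $\cM$, and let $\cO$ be as in \ref{sec1.4}. Then there is an $\R[t]$-algebra homomorphism $\rho:\cO\to M_d(\R[t])$ whose values are symmetric matrices and satisfy
\[
\det(u-\rho(\theta))=\prod_j(u-\tau_j\theta).
\]
}

\pf We first show that a prime ${\mathfrak p}$ of $\cO$ with residue field $\R$ is unramified. It lies over $t-t_0$ for some real $t_0$. Let $e$ be its ramification index. Choose $\theta\in\cO$ of valuation $1$ at ${\mathfrak p}$ and $0$ at the other primes over $t-t_0$. Its norm $\prod_j\tau_j\theta$ has a simple zero at $t_0$. On the other hand, $\prod_j(u-(\tau_j\theta)(t_0))$ is the characteristic polynomial of multiplication by $\theta$ on $\cO/(t-t_0)\cO$. This operator is nilpotent on the $e$-dimensional factor $\cO/{\mathfrak p}^e$ and invertible on the other factors. So $e$ of the analytic functions $\tau_j\theta$ vanish at $t_0$, and $e=1$.

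Thus every prime dividing ${\mathfrak d}$ has residue field $\C$. Since $-1$ is not a square in $L$, the ring $\cO[i]=\cO\otimes_\R\C$ is the coordinate ring of a smooth irreducible complex affine curve. A prime of $\cO$ with residue field $\C$ splits in $\cO[i]$, so it is the norm of a prime of $\cO[i]$. Hence ${\mathfrak d}^{-1}$ is the norm of a fractional ideal of $\cO[i]$. By divisibility of the class group, this ideal can be written $(g_1+ig_2)J^2$ with $g_1,g_2\in L$. Taking norms we get
\[
{\mathfrak d}^{-1}=cI^2,\qquad c=g_1^2+g_2^2,
\]
for a fractional ideal $I$ of $\cO$.

Consider the form $(v,w)=\Tr_{L/\R(t)}(cvw)$. The dual of $I$ for this form is $c^{-1}I^{-1}{\mathfrak d}^{-1}=I$. So the Gram matrix $G$ of any $\R[t]$-basis of $I$ has polynomial entries and non-zero constant determinant. Moreover
\[
(v,v)=\sum_j\big(\tau_j(g_1v)^2+\tau_j(g_2v)^2\big),
\]
so $G(t)$ is positive definite for every real $t$.

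Choose a basis $v_1,\dots,v_d$ for which the sum of the degrees $2m_j$ of the polynomials $(v_j,v_j)$ is minimal. By positivity $\deg G_{jk}\le m_j+m_k$. Let $G^\infty$ be the matrix of the coefficients of $t^{m_j+m_k}$ in $G_{jk}$. Suppose $\sum m_j>0$. Then $\det G^\infty=0$, because $\det G$ is constant. Take a real vector $\gamma\ne0$ in the kernel of $G^\infty$, and among the indices with $\gamma_j\ne0$ one for which $m_j$ is largest. Replacing $v_j$ by $\sum_k\gamma_kt^{m_j-m_k}v_k$ gives a basis with a smaller sum of degrees, which is impossible. So $G$ is constant, and $I$ has an orthonormal basis.

Let $\rho(\theta)$ be the matrix of multiplication by $\theta$ in this basis. It is symmetric because $(\theta v,w)=(v,\theta w)$. Its characteristic polynomial is that of $\theta$ acting on $L$.\qed

\subsection{}
\label{sec3.3} We can now realize every admissible system by symmetric matrices.

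\head{Lemma 3.2.} {\em Every admissible system is the system of eigenvalues of a normal line of symmetric matrices.
}

\pf The functions $x_k$ and $y_k$ are the roots in $u$ of the monic polynomials $\Phi(u,1,0,t)$ and $\Phi(u,0,1,t)$. So they are integral over $\R[t]$ and generate a Galois extension of $\R(t)$ inside $\cM$. The Galois group fixes $\Phi$ and permutes its linear factors. Hence it permutes the distinct pairs $(x_k,y_k)$ and preserves their multiplicities.

Choose one pair $(x,y)$ in each orbit. The embeddings of $L=\R(t,x,y)$ correspond to the pairs in the orbit, so Lemma~3.1 applies to $L$. Take the direct sum of the pairs $(\rho(x),\rho(y))$ over the orbits, each repeated according to its multiplicity. We get commuting symmetric matrices $\tilde X,\tilde Y\in M_n(\R[t])$ with
\[
\det(u-\alpha\tilde X-\beta\tilde Y)=\Phi(u,\alpha,\beta,t)
\]
for real $\alpha,\beta$, and hence for complex $\alpha,\beta$. The sum of the squares of the entries of $\tilde X$ is $\tr\tilde X^2=\sum_kx_k^2=O(t^2)$. So these entries have degree at most one, and the same holds for $\tilde Y$. The required line is $\tilde X+i\tilde Y$.\qed

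\subsection{}
\label{sec3.4} Let $Z$ be the set of the points $\sum_k\bar a_kz_k'(0)$ in the statement of Theorem~3.1.

\head{Lemma 3.3.} {\em We have $\partial W(a,b)\subset Z\subset W_\R(a,b)$, the boundary being taken in $\C$.
}

\pf Let $w=\tr(D_a^*B)$ be a boundary point, where $B=UD_bU^*$. The map $V\mapsto\tr(D_a^*VBV^*)$ is not a submersion at $1$. So there is $\zeta$ with $|\zeta|=1$ such that $1$ is a critical point of $\re\tr((\zeta D_a)^*VBV^*)$. By Lemma~2.1, $\zeta D_a-itB$ is a normal line, and so is $\omega D_a+tB$ with $\omega=i\zeta$. Its eigenvalues form an admissible system ending at $b$, and we may number them so that $z(0)=\omega a$. By \eqref{eq2}, $w=\sum_k\bar a_kz_k'(0)\in Z$.

Now let $z$ be any of the systems defining $Z$, and let $N_0+tN_1$ be the symmetric normal line given by Lemma~3.2. There are $O_0,O_1\in O(n)$ with $N_0=\omega O_0D_aO_0^T$ and $N_1=O_1D_bO_1^T$. With $O=O_0^TO_1$, formula \eqref{eq2} gives $\sum_k\bar a_kz_k'(0)=\tr(D_a^*OD_bO^T)$.\qed

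\subsection{}
\label{sec3.5} To fill in the interior we adapt to $O(n)$ the pinching method used for the unitary group by Tsing and by Cheung and Tsing (\cite{Ts}, \cite{CT}).

\head{Lemma 3.4.} {\em The set $W_\R(a,b)$ is star-shaped with respect to $w_*$.
}

\pf We may assume $n\ge2$. We claim that $W_\R(a',b)\subset W_\R(a,b)$ when $a'=sa+(1-s)P_{12}a$ and $0<s<1$. Let $w=\tr(D_{a'}^*B)$, where $B=OD_bO^T$. The function $g(R)=\tr(D_a^*RBR^T)$ maps $SO(n)$ into $W_\R(a,b)$. If $R_\vartheta$ is the rotation by $\vartheta$ in the first two coordinates, then
\[
g(R_\vartheta)=c_0+c_1\cos2\vartheta+c_2\sin2\vartheta,\qquad w=sg(R_0)+(1-s)g(R_{\pi/2}),
\]
for some $c_0,c_1,c_2\in\C$.

If $c_1,c_2$ are linearly dependent over $\R$, this curve is a segment and contains $w$. This is always so for $n=2$, since then both are real multiples of $(\bar a_1-\bar a_2)(b_1-b_2)$. Otherwise $n\ge3$ and the curve is an ellipse with $w$ in its interior. The loop $R_\vartheta$, $0\le\vartheta\le4\pi$, is null-homotopic in $SO(n)$, while its image has winding number $\pm4$ about $w$. So $g$ takes the value $w$, which proves the claim.

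The claim holds for any two coordinates. Hence the closed set of those $a'$ for which $W_\R(a',b)\subset W_\R(a,b)$ is stable under pinchings. By \ref{sec1.3} it contains $a'=ra+(1-r)Ea$ for $0\le r\le1$. For this $a'$ we have $W_\R(a',b)=rW_\R(a,b)+(1-r)w_*$.\qed

\subsection{Proof of Theorem 3.1.}
\label{sec3.6} Let $w\in W(a,b)$ and take a ray from $w_*$ which contains $w$. By compactness the ray has a last point $w_1$ in $W(a,b)$. This is a boundary point and $w\in[w_*,w_1]$. By Lemmas~3.3 and 3.4,
\[
W(a,b)\subset\bigcup_{w_1\in Z}[w_*,w_1]\subset W_\R(a,b)\subset W(a,b).
\]
\qed

\section{Concluding remarks}
\label{sec4}

\subsection{}
\label{sec4.1} We now draw some consequences of the two theorems and of their proofs, keeping the notation of section~\ref{sec2}.

\subsection{When local extrema commute}
\label{sec4.2} By a chord of a finite subset of $\C$ we mean a segment joining two distinct points of it.

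\head{Proposition 4.1.} {\em
\begin{itemize}
\item[a)] Assume no chord of the spectrum of $A$ is perpendicular to a chord of the spectrum of $B$. Then $U$ is a local minimum of $\|A-UBU^*\|_2$ if and only if $UBU^*$ commutes with $A$ and no transposition lowers the cost of the resulting matching of eigenvalues.
\item[b)] For arbitrary normal $A,B$, if $U$ is a local maximum of the function $|\tr(A^*UBU^*)|$, then $UBU^*$ commutes with $A$.
\end{itemize}
}

\pf We may take $U=1$.

a) In each block of Theorem~2.1 one of the two matrices is scalar, so at a local minimum $A$ and $B$ commute. Assume now that $A=D_a$ and $B=D_b$. Then $\cQ$ multiplies the $(i,j)$ entry of $K$ by $\re(\bar a_i-\bar a_j)(b_i-b_j)$, which is half the change in cost caused by the transposition $(i\,j)$. So the condition is necessary.

If it holds, then $\cQ\ge0$. By the hypothesis on chords, $\ker\cQ$ is the sum of the centralizers of $A$ and of $B$ in ${\mathfrak u}(n)$. By the submersion theorem every unitary near $1$ can be written $Ve^KV'$, where $V$ commutes with $A$, $V'$ commutes with $B$, and $K$ is small and orthogonal to $\ker\cQ$. Then $f(Ve^KV')=f(e^K)\le f(1)$.

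b) Let $g(V)=\tr(A^*VBV^*)$. After multiplying $A$ by a unimodular number we have $g(1)\ge0$, so $f=\re g$ has a local maximum at $1$. By \ref{sec2.6}, $\re g$ is constant on $\prod U(V_\Pi)$. Since $|g|\le g(1)$ near $1$, the function $g$ is constant near $1$ on this group, and by analyticity on all of it. Comparing matchings which differ by a transposition, we get $(\bar a_i-\bar a_j)(b_k-b_l)=0$ for all eigenvalues in one block. So in each block $A$ or $B$ is scalar.\qed

\subsection{The shape of the boundary}
\label{sec4.3} The next statement shows that no arc of the boundary of $W(a,b)$ is strictly convex, even inside the convex hull.

\head{Proposition 4.2.} {\em Assume a non-zero real linear functional on $\C$, restricted to $W(a,b)$, has a local maximum at $w$. Then $w$ lies on a segment $[w_\sigma,w_\tau]\subset W(a,b)$, possibly reduced to a point, on which the functional is constant.
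}

\pf After multiplying $A$ by a scalar, the functional is the real part. Any unitary giving the value $w$ is a local maximum of $f$, and we may assume it is $1$. The function $g$ above maps the connected group $\prod U(V_\Pi)$ onto a vertical segment containing $w$. By Birkhoff's theorem on doubly stochastic matrices, applied in each block, the endpoints of this segment come from permutations.\qed

\subsection{Normal matrices with normal sum}
\label{sec4.4} The possible spectra of $A$, $B$ and $A+B$ are the same for Hermitian and for real symmetric matrices (see \cite{Fu}). This extends to normal matrices.

\head{Proposition 4.3.} {\em If $A$, $B$ and $A+B$ are normal, there are symmetric matrices $\tilde A,\tilde B$ such that $\tilde A$, $\tilde B$ and $\tilde A+\tilde B$ are normal and have the same eigenvalues as $A$, $B$ and $A+B$, respectively.
}

\pf The commutator of $A+tB$ with its adjoint is $t([A,B^*]+[B,A^*])$ and it vanishes at $t=1$. So $A+tB$ is a normal line, and we apply Lemma~3.2 to its eigenvalues.\qed

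\subsection{Diagonals of normal matrices}
\label{sec4.5} Let $\cD(b)\subset\C^n$ be the set of diagonals of the matrices $UD_bU^*$. It was determined by Horn \cite{Ho} for real $b$ and by Williams \cite{Wi} for $n=3$; see \cite{Ar} for the general problem. We obtain a recursive description in which no matrices appear. It is a parametrization, and does not provide a list of inequalities.

\head{Proposition 4.4.} {\em Let $n\ge2$. Then $d\in\cD(b)$ if and only if $d\in[Eb,d^0]$ for a vector $d^0$ with the following property. There is an admissible system $z$ ending at $b$, with $z_1(0),\dots,z_n(0)$ not all equal, such that
\[
(d^0_k)_{k\in S}\in\cD\big((z_k'(0))_{k\in S}\big)
\]
for every level set $S$ of the function $k\mapsto z_k(0)$.
}

\pf By \eqref{eq1}, for a normal line the compression of $N_1$ to an eigenspace of $N_0$ is normal, and its eigenvalues are the corresponding numbers $z_k'(0)$.

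Given $z$, take the line of Lemma~3.2. Choosing a suitable basis in each eigenspace of $N_0$ shows that $d^0\in\cD(b)$. The numerical range of a $2\times2$ matrix is convex, so $\cD(b)$ is stable under pinchings. By \ref{sec1.3} it contains $[Eb,d^0]$.

Conversely, let $d\in\cD(b)$. In the affine space $\{v:Ev=Eb\}$ take a ray from $Eb$ containing $d$, and let $d^0$ be its last point in $\cD(b)$. Say $d^0$ is the diagonal of $B$. The map sending $V$ to the diagonal of $VBV^*$ is not a submersion into this affine space at $1$. So $1$ is a critical point of $\re\tr(D_a^*VBV^*)$ for some $a\ne0$ with $Ea=0$. By Lemma~2.1, $iD_a+tB$ is a normal line. Its eigenvalues, numbered so that $z(0)=ia$, have the required property.\qed

\subsection{Costs of higher rank}
\label{sec4.6} The matrices $(\re\bar a_ib_j)$ are exactly the real matrices of rank at most two. So Theorem~2.1 says that for $(c_{ij})$ of rank at most two, every locally maximal value of $\sum c_{ij}|u_{ij}|^2$ is taken at a permutation matrix. For the global maximum this holds in every rank, by Birkhoff's theorem. For local maxima it does not.

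To see this, index rows and columns by ${\mathbb Z}/7$ and let $S=\{0,1,2,4\}$. The circulant matrix with first row $\frac12(-1,1,1,0,1,0,0)$ is orthogonal and has support $\{(i,j):j-i\in S\}$. Let $U$ be any unitary with exactly this support, and put $m(i,k)=|u_{i,i+k}|$. For $k\in\{1,2,4\}$ the rows $i$ and $i+k$ overlap only in the columns $i+k$ and $i+2k$, and these columns overlap only in those rows. The two orthogonality relations give
\[
m(i,k)=m(i+k,k),\qquad m(i,2k)=m(i+k,0).
\]
Hence all non-zero entries of $U$ have modulus $1/2$.

Now let $U_\varepsilon$ maximize
\[
\varepsilon|u_{00}|^2-\sum_{j-i\notin S}|u_{ij}|^2
\]
on the compact set of unitaries with $|u_{ij}|^2\ge1/8$ for $j-i\in S$. The maximum is at least $\varepsilon/4$. So every limit point of $U_\varepsilon$ as $\varepsilon\downarrow0$ has the support above, and its non-zero entries have modulus $1/2$. For small $\varepsilon$ the point $U_\varepsilon$ is therefore a local maximum on $U(7)$, with value in $[\varepsilon/4,\varepsilon/3]$. At a permutation matrix the value is either $\varepsilon$ or at most $0$. We do not know whether such examples exist in rank three.

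\end{document}
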